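\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\bA}{\overline{\mathscr{A}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
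\newcommand{\bE}{\mathbf{E}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Congruences between Hilbert modular forms]{Congruences between Hilbert modular forms of arbitrary parallel weight, and critical values of their $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and $p\ge5$ a prime unramified in $F$. Suppose that a Hilbert cusp form and a Hilbert Eisenstein series, of parallel weight $k\ge3$ and level prime to $p$, are congruent modulo a power of a prime above $p$. We prove the corresponding congruences between their twisted critical $L$-values, provided that the two residual characters differ at each place above $p$. No bound on $k$ or on $[F:\Q]$ in terms of $p$ is needed. The proviso is automatic for even $k$, and we show that it cannot be dropped. In weight $2$ we obtain a theorem of Y.~Hirano without its hypotheses on the class number, on $\mu$-invariants and on torsion.
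\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}

\section{Introduction}

\subsection{Introduction}

This paper is about the passage from a congruence between a Hilbert cusp form and a Hilbert Eisenstein series to congruences between their critical $L$-values. Y.~Hirano \cite{Hir1} carried it out in parallel weight $2$ under several hypotheses. We treat all parallel weights.

Let $F$ be any totally real field, $n$ its degree, $p\ge5$ a prime unramified in $F$, and $\fn$ an integral ideal prime to $p$. Let $K$ be a finite extension of the completed maximal unramified extension of $\Q_p$, with ring of integers $\cO$ and uniformizer $\varpi$. We fix an embedding $\overline K\hookrightarrow\C$. Let $k\ge2$, and let $\varphi,\psi$ be $\cO$-valued narrow ray class characters of $F$. An \emph{Eisenstein eigenform of type $(\varphi,\psi)$} is an Eisenstein series $\bE\in M_k(\fn,\cO)$ which is a normalized eigenform of all the Hecke operators, with
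\[
C(\fq,\bE)=\varphi(\fq)+\psi(\fq)N(\fq)^{k-1}\qquad(\fq\nmid\fn).
\]
Put $\epsilon=\varphi_\infty\cdot\sgn$. For a form $\hh$, a narrow ray class character $\eta$ of conductor $\fm_\eta$, and $1\le j\le k-1$, put
\[
\Lambda(j,\hh,\eta)=\tau(\eta^{-1})N(\fm_\eta)^{j-1}\frac{(j-1)!^{\,n}}{(2\pi\sqrt{-1})^{nj}}\,D(j,\hh,\eta).
\]
Here $\tau$ is the Gauss sum, and $D(z,\hh,\eta)$ is the continuation of $\sum_\fa C(\fa,\hh)\eta(\fa)N(\fa)^{-z}$, as in \cite{Shi}. A bar over a character denotes its reduction, and $\bar\chi$ is the cyclotomic character modulo $p$.

\begin{thm}[=Theorem \ref{thm:L}]\label{main}
Let $\ff\in S_k(\fn,\cO)$ be a normalized eigenform of all the Hecke operators, and $\bE\in M_k(\fn,\cO)$ an Eisenstein eigenform of type $(\varphi,\psi)$. Assume that
\begin{enumerate}[\rm(a)]
\item $\ff-\bE\in\varpi^rM_k(\fn,\cO)$, where $r\ge1$;
\item $p-1\nmid k-1$, or else $\varphi(\fp)\not\equiv\psi(\fp)\pmod\varpi$ for every $\fp\mid p$;
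\item if $k=2$, then $p\ge n+2$ and $\varphi\ne\psi$.
\end{enumerate}
Then $\ff$ has a canonical period $\Omega^\epsilon_\ff$ $($\S\ref{ss:period}$)$ with the following property. Let $1\le j\le k-1$ and $\eta_\infty=\varphi_\infty\sgn^j$, and suppose that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\bar\eta\bar\varphi\ne\bar\chi^{\,j}$ and $\bar\eta\bar\psi\ne\bar\chi^{\,j-k}$;
\item $\fn\mid\fm_\eta$, and the constant terms of $\bE$ at $\infty$ vanish.
\end{enumerate}
Then $\Lambda(j,\ff,\eta)/\Omega_\ff^\epsilon$ and $\Lambda(j,\bE,\eta)$ lie in $\cO[\eta]$, and
\[
\frac{\Lambda(j,\ff,\eta)}{\Omega_\ff^\epsilon}\equiv\Lambda(j,\bE,\eta)\pmod{\varpi^r\cO[\eta]}.
\]
\end{thm}

The main theorem of \cite{Hir1} is contained in the case $k=2$, $r=1$, (ii). It assumes in addition that $h_F^+=1$, that $\fn=\fm_\varphi\fm_\psi=\fm_{\varphi\psi}$ is prime to $6\Delta_F$, that two Iwasawa $\mu$-invariants vanish, that three cohomology groups are torsion-free, and that $C(\fq,\bE)\not\equiv N(\fq)$ for some $\fq\mid\fn$. Its proof uses Fontaine--Laffaille theory, which in weight $k$ would require $p\ge n(k-1)+2$. The main point of Theorem \ref{main} is that no such bound is needed when $k\ge3$.

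For $F=\Q$, congruences of this kind are due to Mazur \cite{Maz}, Stevens \cite{Ste} and Vatsal \cite{Vat} in weight $2$, and to Heumann--Vatsal \cite{HV} and Hirano \cite{Hir2} in higher weight; see also \cite{BP}. We know of no earlier result with $F\ne\Q$ and $k>2$. Our proof also gives a multiplicity one theorem at Eisenstein maximal ideals (Theorem \ref{thm:class}). Its residually irreducible counterpart, for small weights, is due to Dimitrov \cite{Dim2}.

One would like to remove (b) as well. This is impossible.

\begin{thm}[=Theorem \ref{thm:counter}]
Let $F=\Q$ and $k=p\ge5$. There exist $K$, $\fn$, $\ff$ and $\bE$ satisfying {\rm(a)} with $r=1$, for which the conclusion of Theorem \ref{main} is false for every choice of $\Omega_\ff^\epsilon\in\C^\times$.
\end{thm}

\begin{rem}
(1) Condition (b) says that $\bar\varphi$ and $\bar\psi\bar\chi^{k-1}$ differ on each decomposition group above $p$. It always holds for even $k$.

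(2) For each $j$, condition (i) excludes at most two residual characters. Up to elementary factors, $\Lambda(j,\bE,\eta)$ is $L(1-j,\eta^{-1}\varphi^{-1})L(1-k+j,\eta\psi)$. The excluded characters put one of these values on the branch of the $p$-adic zeta function where a pole can occur.

(3) We do not treat $p\le3$, $p\mid\fn\Delta_F$, or $k=2$ with $p\le n+1$. We prove that the cohomology class of $\bE$ is non-zero modulo $\varpi$, but we make no such claim for its individual $L$-values.
\end{rem}

The proof of Theorem \ref{main} has four steps.

\textbf{Step 1.} Reduction to cohomology classes. By (b), the relevant boundary cohomology is torsion-free in degree $n$ and has no $\epsilon$-part in degree $n-1$. So a congruence between classes in $H^n$ can be evaluated on modular symbols.

\textbf{Step 2.} Vanishing modulo $p$. For $k\ge3$, the line bundles which compute de Rham cohomology have no cohomology below the expected degree (Theorem \ref{thm:coh}). Like Lan and Suh \cite{LS}, who require $p$ to be large, we use the method of Deligne, Illusie and Raynaud. Partial Hasse invariants allow us to take any $p\ge5$.

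\textbf{Step 3.} An integral Eichler--Shimura map. From Step 2 and the Bloch--Kato description of vanishing cycles we obtain a surjection from $H^n$ onto ordinary modular forms, which takes the class of $\bE$ to $\bE$ (Theorem \ref{thm:ES}). Over $\Q$ such maps occur in the work of Ohta \cite{Oht}. The idea of comparing $\ff$ and $\bE$ in the piece of extreme Hodge--Tate weight is taken from \cite{Hir1}.

\textbf{Step 4.} A Hecke-linear splitting. When $p$ is small, the Galois action modulo $p$ does not separate this piece from the others. We show that a projector onto it is nevertheless integral, because it is a limit of projectors built from partial Frobenius maps at primes $l\ne p$.

The paper is arranged as follows. In \S\ref{s:HMF} we fix conventions. Step 1 occupies \S\ref{s:Mellin} and \S\ref{s:boundary}, Step 2 occupies \S\ref{s:vanishing}, and Step 3 occupies \S\ref{s:ES}. In \S\ref{s:L} we deduce Theorem \ref{main} from a congruence between cohomology classes, which is proved in \S\ref{s:class} by Step 4. The counterexample is in \S\ref{s:counter}.

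\tableofcontents

\subsection{Notation}

We write $\fo$, $\mathfrak d$, $\Delta_F$ and $\A=\A_f\times\A_\infty$ for the integers, different, discriminant and adeles of $F$. We put $\fo_p=\fo\otimes\Z_p$, and $N$ is the norm. Let $\F=\overline\F_p$ and $W=W(\F)\subset\cO$. The set $\Sigma$ of embeddings of $F$ in $\R$, or equivalently in $K$, is a disjoint union $\coprod_{\fp\mid p}\Sigma_\fp$. Composition with Frobenius is a permutation $\sigma\mapsto\sigma^+$ of $\Sigma$, with inverse $\sigma\mapsto\sigma^-$. The product of the signs at all infinite places is denoted by $\sgn$.

Ray class characters are regarded as idele class characters and as Galois characters, a prime ideal corresponding to a uniformizer and to an arithmetic Frobenius. The $p$-adic cyclotomic character is $\chi$. Thus $\bar\chi$ equals $N^{-1}$ on $\fo_\fp^\times$ and is trivial on $p\in F_\fp^\times$. Let $G=\GL_{2/F}$, let $B=\mathsf TU$ be the upper triangular subgroup, and let $w_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A tilde over a cohomology group means that its torsion is divided out. Throughout,
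\[
s=k-2,\qquad d=n(k-1).
\]

\section{Hilbert modular varieties and Hilbert modular forms}\label{s:HMF}

\subsection{Varieties and local systems}\label{ss:var}

Let $K_1(\fn)\subset G(\widehat\fo)$ consist of the matrices whose last row is $(0,1)$ modulo $\fn$. A \emph{level} is an open subgroup $\cK=\cK^pG(\fo_p)$ of $K_1(\fn)$. Put
\[
Y_\cK=G(F)\backslash(\C-\R)^\Sigma\times G(\A_f)/\cK,\qquad Y(\fn)=Y_{K_1(\fn)}.
\]
The group $W_G=\{\pm1\}^\Sigma$ acts by the partial conjugations $z_\sigma\mapsto\bar z_\sigma$. We write $[\epsilon]$ for an $\epsilon$-eigenspace, and $x^\epsilon$ for the projection of $x$ to it.

Since $[F(\zeta_p):F]>2$, the isotropy groups of the orbifold $Y_\cK$ have order prime to $p$. We call $\cK$ \emph{neat} if they are trivial. Every level has a neat normal subgroup of index prime to $p$: intersect it with the principal congruence subgroup of a large prime $\mathfrak r$ with $N(\mathfrak r)\not\equiv0,\pm1\pmod p$.

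Let $L\subset\bigotimes_\sigma(\cO^2)^{\otimes s}$ be the module of tensors which are symmetric for each $\sigma$, and let $V$ be the quotient $\bigotimes_\sigma\Sym^s\cO^2$ of the same tensor product. The monoid $M_2(\fo_p)$ acts on both, and they are dual up to a power of $N\circ\det$. We use the same letters for the associated sheaves; the stalk of $L$ at $(z,g)$ is $g_pL\subset L_K$. For $1\le j\le k-1$, let $\lambda_j:L\to\cO$ be the coordinate which takes the value $\prod z_\sigma^{j-1}$ on $\bigotimes_\sigma\binom{z_\sigma}{1}^{\otimes s}$.

\subsection{Modular forms}

A form of weight $k$ and level $\cK$ is a function $\hh(z,g)$, holomorphic in $z$ and at the cusps, such that
\[
\hh(\gamma z,\gamma gu)=N(\det\gamma)^{-1}\prod_\sigma(\gamma_{21}^\sigma z_\sigma+\gamma_{22}^\sigma)^k\cdot\hh(z,g)\qquad(\gamma\in G(F),\ u\in\cK).
\]
Then $\omega_\hh=\hh\cdot\bigotimes_\sigma\binom{z_\sigma}{1}^{\otimes s}\bigwedge_\sigma dz_\sigma$ defines a class $[\omega_\hh]\in H^n(Y_\cK,L_\C)$. At level $K_1(\fn)$ we have
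\begin{equation}\label{eq:Fourier}
\hh\left(z,\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)\right)=\hh_0+\sgn(\operatorname{Im}z)\,|y|\sum_{\xi\operatorname{Im}z\gg0}C(\xi y\mathfrak d,\hh)\,e^{2\pi\sqrt{-1}\operatorname{Tr}(\xi z)}e_f(\xi x).
\end{equation}
Here $\hh_0$ is the constant term along $U$, and $e_f$ is the finite part of the standard character of $F\backslash\A$. The module $M_k(\cK,\cO)$ consists of the $\hh$ such that $\hh(\cdot,g)$ has Fourier coefficients in $\cO$ for all $g\in G(\A_f^p)$. By the $q$-expansion principle, it is enough to check one such $g$ on each component. The operator $T(\fq)$ is the sum of the right translations by representatives of $\cK\diag(\varpi_\fq,1)\cK/\cK$. It is normalized in the same way on forms and on cohomology, and it preserves the integral structures.

\subsection{Cohomology classes}\label{ss:ESH}

We recall the Eichler--Shimura--Harder description \cite{Ha}. The image $H^n_\pa(Y_\cK,L_\C)$ of $H^n_c$ is the cuspidal cohomology, except that for $k=2$ and even $n$ it also contains the classes of invariant forms. Each $W_G$-eigenspace in the cuspidal cohomology is isomorphic to $S_k(\cK,\C)$. The Eisenstein series map isomorphically onto $H^n/H^n_\pa$.

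Let $\cK$ be neat. Represent each cusp $P$ by some $g\in G(\A_f^p)$. For $x\in H^n(Y_\cK,L)$, let $c_P(x)$ be the integral of $\lambda_1(x)$ over the torus $\R^\Sigma/(U(F)\cap g\cK g^{-1})$, divided by the volume of this torus. The volume is a $p$-adic unit, so $c_P(x)\in\cO$. We call $c_P(x)$ the \emph{constant term} of $x$. For $x=[\omega_\hh]$ it is the constant term $c_P(\hh)$ of $\hh$.

\begin{lem}\label{lem:const}
For $t_1,t_2\in\A_f^\times$ we have
\[
\bE_0(z,\diag(t_1,t_2)g)=\varphi(t_1)|t_1|\,\psi(t_2)|t_2|^{1-k}\,\bE_0(z,g).
\]
Under {\rm(c)}, the class $[\omega_\bE]$ is defined over $K$ and has sign $\epsilon$.
\end{lem}

\begin{proof}
Decompose $\bE_0$ under left translation. By the transformation law, the characters which occur have the displayed shape for some pairs $(\varphi',\psi')$ of finite order, and $W_G$ acts on such a component by $\varphi'_\infty\sgn$. Almost all $T(\fq)$ act on it by $\varphi'(\fq)+\psi'(\fq)N(\fq)^{k-1}$. Hence $(\varphi',\psi')=(\varphi,\psi)$. By (c), no non-zero parabolic class has these eigenvalues. So a class with these eigenvalues is determined by its constant terms, and the last assertion follows.
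\end{proof}

In particular, the constant terms of $\bE$ at $\infty$ vanish if $\varphi$ is ramified at a finite place, as it is in \cite{Hir1}.

\subsection{Localization}\label{ss:loc}

Let $\mathcal S$ be a finite set of primes not dividing $p$, outside which the levels in use are maximal. We enlarge it when convenient. Let $\fm$ be the maximal ideal of $\cO[T(\fq):\fq\notin\mathcal S]$ generated by $\varpi$ and the $T(\fq)-C(\fq,\bE)$. The superscript $\ord$ denotes the summand on which $T(p)=\prod_{\fp\mid p}T(\fp)$ is invertible. Every $\fm$-part is ordinary, since $T(\fp)\equiv\varphi(\fp)$ modulo $\fm$.

In characteristic $0$, the operators $T(\fp)$ are semisimple and their eigenvalues are determined by those of almost all $T(\fq)$. Therefore $T(\fp)$, and the projectors to the ordinary part and to the $\fm$-part, act on $M_k(\cK,K)\oplus H^n(Y_\cK,L_K)$ as $K$-linear combinations of Hecke operators prime to $p$.

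\section{Mellin transform}\label{s:Mellin}

This section writes $\Lambda(j,\hh,\eta)$ as the value of an integral functional on relative cohomology. The construction is the usual one; compare \cite{Hid2} and \cite[\S2]{Hir1}.

The \emph{type} of a cusp is its image in $B(\A_f)\backslash G(\A_f)/\cK$. For a set $C$ of types, let $\partial_C$ be the corresponding part of the Borel--Serre boundary. It is stable under $W_G$ and under the $T(\fq)$ with $\fq\notin\mathcal S$. If $\hh_0$ vanishes on $C$, then $\omega_\hh$ decreases rapidly along $\partial_C$, and so it defines a class $[\omega_\hh]_\rel\in H^n(Y_\cK,\partial_C;L_\C)$.

Let $c$ be a finite idele generating $\fm_\eta$, and put $u_c=\left(\begin{smallmatrix}1&-1/c\\0&1\end{smallmatrix}\right)$. Let $C_\eta$ consist of the types of $1$ and $w_0u_c$. At level $K_1(\fn)$ these two types coincide when $\fn\mid\fm_\eta$.

\begin{prop}\label{prop:Mellin}
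Let $\fn'$ be a multiple of $\fn$ prime to $p$. There is an $\cO$-linear map
\[
\ev:H^n(Y(\fn'),\partial_{C_\eta};L)\longrightarrow\cO[\eta]
\]
which factors through the part of sign $\eta_\infty\sgn^{j-1}$. Its complexification takes $[\omega_\hh]_\rel$ to $\Lambda(j,\hh,\eta)$ for every $\hh\in M_k(\fn',\C)$ whose constant term vanishes on $C_\eta$.
\end{prop}

\begin{proof}
Let $\widehat\fo^\times_\eta$ be the group of elements of $\widehat\fo^\times$ congruent to $1$ modulo $\fm_\eta$. Orient the $n$-manifold $\mathcal C=F^\times\backslash\A^\times/\widehat\fo^\times_\eta$ by $d^\times y=\bigwedge dy_\sigma/y_\sigma$. The map
\[
\mathcal C\to Y(\fn'),\qquad y\mapsto(\sqrt{-1}\,y_\infty,\ \diag(y_f,1)u_c)
\]
is proper, and its ends go to cusps with types in $C_\eta$. The functional
\[
N(\fm_\eta)^{j-1}\eta(y)\bigl(\sgn(y_\infty)|y_f|\bigr)^{j-1}\lambda_j
\]
is $F^\times$-invariant. It is integral on the stalk of $L$ at $y$, because $N(y_p)|y_f|\in\Z_p^\times$ and $\lambda_j(u_{c,p}L)\subset N(\fm_\eta)^{1-j}\cO$. Applying it and integrating over $\mathcal C$ gives a map to $\cO[\eta]$. This map has the stated sign, since $W_G$ acts on $\mathcal C$ by translations.

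By \eqref{eq:Fourier} and unfolding, its value on $[\omega_\hh]_\rel$ is the value at $z=j$ of the entire function given for $\operatorname{Re}z\gg0$ by
\[
N(\fm_\eta)^{j-1}\sqrt{-1}^{\,nj}\Bigl(\frac{\Gamma(z)}{(2\pi)^z}\Bigr)^n\sum_{y\in\A_f^\times/\widehat\fo^\times_\eta}\eta(y)|y|^zC(y\mathfrak d,\hh)e_f(-y/c).
\]
Since $\eta$ is primitive, only the $y$ with $y\mathfrak d$ prime to $\fm_\eta$ contribute. The sum is a value of $\eta$ times $N(\mathfrak d)^z\tau(\eta^{-1})D(z,\hh,\eta)$. We thus get $\Lambda(j,\hh,\eta)$ times a unit of $\cO[\eta]$ independent of $\hh$, and we divide by that unit.
\end{proof}

\section{Cohomology of the boundary}\label{s:boundary}

Here we show that (b) controls the torsion at the boundary. The computation is a variant of Hida's analysis of the ordinary boundary cohomology \cite{Hid1}.

\begin{prop}\label{prop:boundary}
Assume {\rm(b)}. For every level and every set $C$ of types, the following hold.
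\begin{enumerate}[\rm(1)]
\item $H^{n-1}(\partial_C,L)_\fm[\epsilon]=0$.
\item $H^n(\partial_C,L)_\fm$ is torsion-free. If the level is neat, the constant terms identify it with a direct summand of $\bigoplus_P\cO$.
\end{enumerate}
If $F=\Q$, then {\rm(2)} holds without {\rm(b)}.
\end{prop}

\begin{proof}
By passing to a subgroup of index prime to $p$ we may assume that $\cK$ is neat. The boundary is homotopy equivalent to $B(F)\backslash(\C-\R)^\Sigma\times G(\A_f)/\cK$. We treat one type at a time. Dividing by $U(\A)$ then gives a fibration in $n$-tori over a commutative Lie group $\mathcal T$. This group is a quotient of $\mathsf T(F)\backslash\mathsf T(\A)$, and its components have the homotopy type of an $(n-1)$-torus.

Filter $L/\varpi$ by submodules stable under upper triangular matrices. The graded pieces are lines indexed by $i\in\{0,\dots,s\}^\Sigma$, on which $\diag(t_1,t_2)$ acts by $\prod\sigma(t_1)^{i_\sigma}\sigma(t_2)^{s-i_\sigma}$. The cohomology of a fibre with coefficients in $\F$ is $\bigwedge^\bullet\Hom(\fo_p,\F)$, which is a sum of lines indexed by the subsets $I\subset\Sigma$. Hence $H^*(\partial_C,L/\varpi)$ is built, by equivariant subquotients and extensions, from groups
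\[
H^a(\mathcal T,\xi_{I,i}),\qquad0\le a\le n-1,
\]
placed in degree $a+|I|$. Here $\xi_{I,i}$ is the rank one local system attached to the character of $\mathsf T(\fo_p)$ on the product of the two lines.

The operator $T(\fp)$ is the sum of two terms. The first is translation by $\diag(p,1)_\fp$, combined on the fibre with corestriction from $p\fo_\fp$ to $\fo_\fp$. It carries the factor $p^m$ with $m=|\Sigma_\fp-I|+\sum_{\Sigma_\fp}i_\sigma$. The second is translation by $\diag(1,p)_\fp$, combined with restriction from $p^{-1}\fo_\fp$ to $\fo_\fp$. It carries the factor $p^m$ with $m=|\Sigma_\fp\cap I|+\sum_{\Sigma_\fp}(s-i_\sigma)$. So if $H^a(\mathcal T,\xi_{I,i})_\fm\ne0$, every $\fp\mid p$ is of one of two kinds:
\[
\text{(A)}\quad\Sigma_\fp\subset I,\ \ i|_{\Sigma_\fp}=0;\qquad\qquad\text{(B)}\quad\Sigma_\fp\cap I=\emptyset,\ \ i|_{\Sigma_\fp}=s.
\]
Moreover $\xi_{I,i}$ is then trivial on each component of $\mathcal T$, so that $H^a$ is a sum of copies of $H^0$. The latter is a space of locally constant functions on $\mathsf T(F)\backslash\mathsf T(\A)$ which transform under $\mathsf T(\fo_p)$ by $\xi_{I,i}^{-1}$.

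Let $(\mu_1,\mu_2)$ be a character whose generalized eigenspace belongs to $\fm$. For $\fq\nmid p$ outside $\mathcal S$, the eigenvalue of $T(\fq)$ is $N(\fq)\mu_1(\fq)+\mu_2(\fq)$. Thus
\[
\{\mu_1\bar\chi,\ \mu_2\}=\{\bar\varphi,\ \bar\psi\bar\chi^{k-1}\}.
\]
If $\fp$ is of kind (A), then $\mu_1\bar\chi$ is unramified at $\fp$, and its value on $p\in F_\fp^\times$ is the eigenvalue $\bar\varphi(\fp)$ of $T(\fp)$. By (b) this forces $\mu_1\bar\chi=\bar\varphi$. In the same way, kind (B) forces $\mu_2=\bar\varphi$. Hence all $\fp$ are of the same kind. For $F=\Q$ this is clear without (b).

Kind (B) contributes only in degrees at most $n-1$. There $W_G$ acts through $\mu_{1,\infty}=\psi_\infty\sgn^k=\varphi_\infty\ne\epsilon$. Kind (A) contributes only in degrees at least $n$. This proves (1). In degree $n$ the only contribution is $H^0(\mathcal T,\xi_{\Sigma,0})$. So the constant term map is injective on $H^n(\partial_C,L/\varpi)_\fm$, and hence on $H^n(\partial_C,L)_\fm/\varpi$. A map from a finite $\cO$-module to a free one which is injective modulo $\varpi$ is split injective. This proves (2).
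\end{proof}

\begin{cor}\label{cor:rel}
Assume {\rm(b)}. A class in $H^n(Y_\cK,\partial_C;L)_\fm[\epsilon]\otimes\C$ is integral if its image in $H^n(Y_\cK,L_\C)$ is integral.
\end{cor}

\begin{proof}
Represent the image by $x\in H^n(Y_\cK,L)_\fm[\epsilon]$. The restriction of $x$ to $\partial_C$ is torsion, so it is zero by (2). Hence $x$ lifts to an integral relative class. By (1), this lift is the given class.
\end{proof}

\section{Vanishing of coherent cohomology modulo $p$}\label{s:vanishing}

This section contains the geometric input which takes the place of Fontaine--Laffaille theory.

\subsection{Integral models}\label{ss:models}

We fix a neat normal level $\cK\subset K_1(\fn)$ and write $Y=Y_\cK$. If $k=2$, we take $\cK$ of index prime to $p$, as in \S\ref{ss:var}. If $k\ge3$, we take $\cK$ inside the principal congruence subgroup of an integer $\ge3$ prime to $p$, and such that the totally positive units in $\det\cK$ are exactly the squares of the units in $\cK$. This is possible by Chevalley's theorem on congruence subgroups of units; see \cite[\S2]{TX}. Each component of $Y$ is then a component of a fine moduli space of polarized Hilbert--Blumenthal abelian varieties. Let $A\to Y$ be the universal abelian scheme.

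In both cases $Y$ has a smooth model over $W$. It has a smooth projective toroidal compactification $X$, whose boundary $D$ is a relative simple normal crossings divisor \cite{Dim1,Dia,Lan2}.

For the rest of this section, $k\ge3$ and we work over $\F$. Let $\uo_\sigma$ be the Hodge line bundles. For $\kappa=\sum\kappa_\sigma e_\sigma\in\Z^\Sigma$ put $\uo^\kappa=\bigotimes\uo_\sigma^{\kappa_\sigma}$; an integer exponent means a parallel weight. We use the following standard facts \cite{GO,Lan2,TX}.
\begin{itemize}
\item $\Omega^1_X(\log D)\simeq\bigoplus_\sigma\uo_\sigma^2$.
\item There is an ample line bundle $\mathcal B=\uo^{m_1}(-D')$, with $D'\ge0$ supported on $D$.
\item The partial Hasse invariant $h_\sigma$ is a section of $\uo^{pe_\sigma-e_{\sigma^+}}$ with no zero on $D$. For $S\subset\Sigma$, the zero scheme $X_S$ of $(h_\sigma)_{\sigma\in S}$ is smooth of dimension $n-|S|$.
\item The bundle $\uo^{pe_\sigma+e_{\sigma^+}}$ is trivial on $X_{\{\sigma\}}$. Indeed, there $\uo_{\sigma^+}$ is the kernel of Verschiebung. So it is the image of Frobenius, which is $\uo_\sigma^{-p}$.
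\end{itemize}

\subsection{The vanishing theorem}

For $J\subset\Sigma$, let $\kappa_J$ have entries $2-k$ on $J$ and $k$ outside $J$.

\begin{thm}\label{thm:coh}
If $k\ge3$, then $H^j(X_\F,\uo^{\kappa_J})=0$ for $j<|J|$.
\end{thm}

\begin{lem}\label{lem:filt}
Fix $\kappa'\in\Z^\Sigma$. For all large integers $t$, the sheaf $\uo^{t\kappa_J+\kappa'}$ has a finite filtration whose graded pieces are inverses of nef line bundles on strata $X_S$ of dimension at least $|J|$.
\end{lem}

\begin{proof}
Let $\sigma\notin S$ and $m\ge0$. Filter $\uo^{-v}|_{X_S}$ by the images of $h_\sigma^i$ for $0\le i\le m$. The last piece lives on $X_S$ and the others on $X_{S\cup\{\sigma\}}$. By the last fact above, the $i$-th piece is the restriction of $\uo^{-v'}$, where
\begin{equation}\label{eq:step}
v'=v+pm\,e_\sigma+(m-2i)\,e_{\sigma^+}.
\end{equation}
Starting from $v=-t\kappa_J-\kappa'$, we perform this step once for each $\sigma\notin J$. The integer $m$ may depend on the piece being filtered. We shall arrange that every final weight $v$ has the following property: for every choice of signs, the solution of
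\begin{equation}\label{eq:alpha}
v_\sigma=p\alpha_\sigma\pm\alpha_{\sigma^-}\qquad(\sigma\in\Sigma)
\end{equation}
has all $\alpha_\sigma>0$. This implies that $\uo^v$ is nef. Indeed, given an integral curve, write $v=\sum\alpha_\sigma(pe_\sigma\pm e_{\sigma^+})$, with the sign $+$ exactly when $h_\sigma$ vanishes on the curve. Each term then has non-negative degree.

The sets $\Sigma_\fp$ can be treated separately. On each of them, \eqref{eq:alpha} gives $\max|\alpha_\sigma|\le\max|v_\sigma|/(p-1)$. If $\Sigma_\fp\cap J=\emptyset$, we use one very large $m$ at every step. The final entries lie in $[(p-2)m,(p+1)m]$, and the property follows.

Suppose that $\Sigma_\fp$ meets $J$. We divide all weights by $st$ and neglect errors of size $O(1/t)$, which is harmless because the final inequalities are strict. The initial entries are $1$ on $J$ and $-k/s\in[-3,-1]$ outside $J$. Put $c=0.49$. Treat each maximal string $\sigma,\sigma^+,\dots$ of elements outside $J$ in this order. Let $y_\sigma$ be the change made to the entry at $\sigma$ by the step at $\sigma^-$, with $y_\sigma=0$ if $\sigma^-\in J$. At $\sigma\notin J$ take $m=(c+k/s-y_\sigma)/p$. By \eqref{eq:step},
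\[
p|y_{\sigma^+}|\le c+3+|y_\sigma|.
\]
Inductively $|y_\sigma|\le(c+3)/4<0.88$ and $m>0$. The final entries are $v_\sigma=c$ outside $J$ and $v_\sigma=1+y_\sigma$ on $J$. Hence $|\alpha_\sigma|\le0.47$ for all $\sigma$, and $p\alpha_\sigma\ge0.02$ for $\sigma\notin J$.

Now put $z_\sigma=|y_{\sigma^+}|+|\alpha_\sigma|$. For $\sigma\in J$ we have $z_\sigma\le0.47$. For $\sigma\notin J$ we have $pz_\sigma\le2c+3+z_{\sigma^-}$. Therefore $z_\sigma\le(2c+3)/4=0.995$ for all $\sigma$. For $\sigma\in J$ it follows that $p\alpha_\sigma\ge1-z_{\sigma^-}\ge0.005$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
Write $\Omega^i=\Omega^i_X(\log D)$. Call a line bundle $\mathcal E$ \emph{good} if $H^j(X,\Omega^i\otimes\mathcal E)=0$ whenever $i+j<|J|$.

We first claim that if $0\le D_0\le(p-1)D$ and $\mathcal E^p(D_0)$ is good, then $\mathcal E$ is good. Let $\mathrm{Fr}$ be the absolute Frobenius. Since $(X,D)$ lifts to $W$, there is a map $\Omega^1[-1]\to\mathrm{Fr}_*\Omega^\bullet$ inducing the inverse Cartier isomorphism \cite[\S\S2, 4.2]{DI}. As $\Omega^1$ is a sum of line bundles, the map $(\Omega^1)^{\otimes i}\to\Omega^i$ has a section. Taking products therefore gives $\mathrm{Fr}_*\Omega^\bullet\simeq\bigoplus\Omega^i[-i]$, whatever the size of $n$. Also $\Omega^\bullet\to\Omega^\bullet(D_0)$ is a quasi-isomorphism \cite[Lemma 3.3]{Hara}. Hence
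\[
\bigoplus_{i+j=q}H^j(X,\Omega^i\otimes\mathcal E)\simeq\mathbb H^q(X,\Omega^\bullet\otimes\mathcal E^p(D_0)),
\]
and the claim follows from the Hodge spectral sequence. By induction, $\mathcal E$ is good if $\mathcal E^{p^m}(D_1)$ is good for some divisor $0\le D_1\le(p^m-1)D$.

By Fujita's vanishing theorem \cite{Fuj} and Serre duality, there is $\nu>0$ with the following property: $H^j(X_S,\mathcal B^{-\nu}\otimes\mathcal N^{-1})=0$ for all $S$, all nef $\mathcal N$ and all $j<\dim X_S$. The sheaf $\Omega^i\otimes\uo^{p^m\kappa_J}(\nu D')$ is a sum of line bundles $\mathcal B^{-\nu}\otimes\uo^{p^m\kappa_J+\kappa'}$, with $\kappa'$ independent of $m$. By Lemma \ref{lem:filt}, $\uo^{p^m\kappa_J}(\nu D')$ is good for large $m$. So $\uo^{\kappa_J}$ is good.
\end{proof}

\section{An integral Eichler--Shimura map}\label{s:ES}

In this section we compare the integral structures on cohomology and on modular forms. Both are paired with the $p$-adic \'etale cohomology of the special fibre.

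\subsection{Two pairings}

Let $f:\sA=A^s\to Y$ be the Kuga--Sato variety, which has relative dimension $d$ over $W$. For $k=2$ we put $\sA=Y$ and $\bA=X$. For $k\ge3$ we use \cite[Theorem 2.15]{Lan1}. It provides a directed system of smooth projective compactifications $\bA$ over $W$, with relative simple normal crossings boundaries $\sD$, such that:
\begin{itemize}
\item $f$ extends to a proper log smooth map $\bA\to X$;
\item the direct images of the relative log differentials commute with base change, and
\begin{equation}\label{eq:Lan}
\bigoplus_{a,b}R^bf_*\Omega^a_{\bA/X}(\log)\simeq\bigwedge\nolimits^\bullet\Bigl(\bigoplus_\sigma(\uo_\sigma\oplus\uo_\sigma^{-1})^{\oplus s}\Bigr);
\end{equation}
\item each prime-to-$p$ isogeny in $M_s(\fo)$ extends to a map $\bA{}'\to\bA$ from a suitable member $\bA{}'$ of the system.
\end{itemize}
In \cite{Lan1} one may have to modify $\sA$ by a prime-to-$p$ isogeny. This changes none of the groups below.

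In characteristic $p$, cohomology with compact supports and $p$-torsion coefficients vanishes above the dimension. So the finite $\Z_p$-module
\[
\cU=\varprojlim_mH^d_c(\sA_\F,\Z/p^m)=\varprojlim_mH^n_c(Y_\F,R^{ns}f_*\Z/p^m)
\]
satisfies $\cU/p=H^d_c(\sA_\F,\F_p)$. Put $\cU^\vee=\Hom(\cU,\cO)$.

On the generic fibre, $L$ is a subsheaf of $R^{ns}f_*\cO$, and $V$ is the quotient dual to it. Specialization gives a map $\spe:\cU\to H^n_c(Y_{\overline K},V)$. By Poincar\'e duality its transpose is a map
\[
a:H^n(Y,L)\longrightarrow\cU^\vee.
\]
Next let $u$ denote the coordinates on the fibres of $\sA(\C)$. The rule $\hh\mapsto(2\pi\sqrt{-1})^d\hh\,dz\,du$ identifies $M_k(\cK,\cO)$ with $H^0(\bA_\cO,\Omega^d(\log\sD))$. The maps from $\Z/p^m$, extended by zero, to $\cO_{\bA}(-\sD)/p^m$ give $\cU\to H^d(\bA,\cO_{\bA}(-\sD))$. By Serre duality we get
\[
b:M_k(\cK,\cO)\longrightarrow\cU^\vee.
\]

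\begin{lem}\label{lem:ab}
\begin{enumerate}[\rm(1)]
\item The Hecke operators prime to $p$ act on $\cU^\vee\otimes K$, and $a$ and $b$ commute with them.
\item The map $b$ is split injective on $M_k(\cK,\cO)^\ord$. If $k\ge3$, it maps this module isomorphically onto $\cU^\vee$.
\item After possibly changing the sign of $b$, there are for each cusp $P$ an element $u_P\in\cU$ and a unit $\varepsilon_P$ such that
\[
a(x)(u_P)=\varepsilon_Pc_P(x),\qquad b(\hh)(u_P)=\varepsilon_Pc_P(\hh).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) These operators are linear combinations of pull-backs and traces along finite \'etale maps covered by prime-to-$p$ isogenies. The coefficients are the same on forms and on cohomology, because $\hh\mapsto[\omega_\hh]$ is equivariant. Pull-back and trace are adjoint for both dualities.

(2) By Artin--Schreier theory, $\cU\otimes\F$ is the part of $H^d(\bA_\F,\cO(-\sD))$ on which Frobenius is bijective. Its annihilator in $H^0(X_\F,\uo^k)$ therefore consists of the forms killed by a power of the Cartier operator. That operator acts on $q$-expansions by $\sum a_\xi q^\xi\mapsto\sum a_{p\xi}^{1/p}q^\xi$. Modulo $p$, the coefficients of $T(p)\hh$ are the coefficients $a_{p\xi}$ of $\hh$, up to units and a permutation of the cusps. So the annihilator consists of the forms killed by a power of $T(p)$. This proves the first assertion.

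The second follows if every form over $\F$ lifts to $W$. By Theorem \ref{thm:coh} for $J=\Sigma$ and Serre duality, $H^1(X_\F,\uo^k(-D))=0$. Hence cusp forms lift, and every family of constant terms is attained over $W$. This suffices.

(3) Choose a zero-dimensional stratum $o$ of $\sD$ above $P$. Resolve the extension by zero of $\Z/p^m$ by the constant sheaves of the closed strata, and resolve $\cO(-\sD)$ by their structure sheaves. Let $u_P$ be the class of the section $1$ on $o$ in the last term of the first resolution. Its image in $H^d(\cO(-\sD))$ is the analogous class, which is Serre dual to the iterated residue at $o$. Its specialization is again the analogous class, which is Poincar\'e dual to the small real $d$-torus $\gamma$ around $o$. The signs in these two statements depend only on $n$ and $s$.

The residue of $(2\pi\sqrt{-1})^d\hh\,dz\,du$ is $\int_\gamma\hh\,dz\,du$. The torus $\gamma$ is swept out by the real parts of $z$ and $u$. So both formulas hold, with $\varepsilon_P$ equal up to sign to the volume of $\gamma$, which is a $p$-adic unit.
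\end{proof}

\subsection{The weights $3\le k\le p+1$}

\begin{lem}\label{lem:t}
Let $1\le s\le p-1$, and write $(\fo/p)^2\otimes_{\F_p}\F=\bigoplus_\sigma H_\sigma$. There is $t\in\F_p[\GL_s(\fo/p)]$ which acts on $\bigwedge^\bullet(\bigoplus_\sigma H_\sigma^{\oplus s})$ as the natural projector onto $\bigotimes_\sigma\Sym^sH_\sigma$.
\end{lem}

\begin{proof}
The characters $\prod\sigma^{i_\sigma}$ of $(\fo/p)^\times$ with $0\le i_\sigma\le2$ are distinct. So the group algebra of the diagonal torus contains the projector $t_0$ onto $\bigotimes_\sigma H_\sigma^{\otimes s}$.

For $\beta\in(\fo/p)^\times$ put $x=(\beta+1)/2$ and $y=(\beta-1)/2$. Let $g$ be the matrix $\left(\begin{smallmatrix}x&1\\y&1\end{smallmatrix}\right)$, placed in two of the $s$ coordinates. Then $t_0gt_0=\bigotimes_\sigma(x^\sigma-y^\sigma w_\sigma)$, where $w_\sigma$ transposes the two corresponding factors of $H_\sigma^{\otimes s}$. On the subspace where $w_\sigma=-1$ exactly for $\sigma\in I$, this is the scalar $\prod_{\sigma\in I}\beta^\sigma$. These characters of $\beta$ are distinct. So each $w_\sigma$ lies in the image of $\F[\GL_s(\fo/p)]$, and so does the product of the symmetrizers, since $s<p$. That projector is defined over $\F_p$, and hence lies in the image of $\F_p[\GL_s(\fo/p)]$.
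\end{proof}

Let $\mathsf c$ be the number of cusps of $Y$.

\begin{prop}\label{prop:small}
Let $3\le k\le p+1$. Then $H^i(Y,V/\varpi)=0$ for $i<n$, and the kernel of $\cU\otimes\F\to H^n(Y,V/\varpi)$ has dimension at most $\mathsf c$.
\end{prop}

\begin{proof}
Lift $t$ to an integral combination of prime-to-$p$ isogenies of $\sA$. We take all cohomology groups of $\bA$ in the direct limit over the compactifications, so that $t$ acts on them. Call a group \emph{negligible} if each of its elements is killed by a power of $t$. This property is stable under subquotients and extensions. Write $\Omega^i=\Omega^i_{\bA_\F}(\log\sD)$.

We claim that $H^j(\bA_\F,\Omega^i)$ is negligible for $i+j<d$. Filter $\Omega^i$ by the number of differentials coming from $X$. The first page of the resulting spectral sequence for $Rf_*$, summed over $i$, is the Kodaira--Spencer complex of \eqref{eq:Lan}. By Lemma \ref{lem:t}, $t$ projects it onto the tensor product over $\sigma$ of the complexes
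\[
\Sym^s(\uo_\sigma\oplus\uo_\sigma^{-1})\longrightarrow\Sym^s(\uo_\sigma\oplus\uo_\sigma^{-1})\otimes\uo_\sigma^2.
\]
The non-zero components of this map are the units $1,\dots,s$. So its kernel is $\uo_\sigma^{2-k}$ and its cokernel is $\uo_\sigma^k$. Thus, after inverting $t$, the second page consists of the $\uo^{\kappa_J}$, with $\uo^{\kappa_J}$ contributing to a sheaf $R^bf_*\Omega^i$ with $b+i=d-|J|$. For fixed $i$ these lie in a single row, so the sequence degenerates. The claim now follows from Theorem \ref{thm:coh} and the Leray spectral sequence.

Let $B^i\subset Z^i\subset\Omega^i$ be the exact and the closed forms, and let $\Omega^i_{\log}$ be the logarithmic forms. There are exact sequences of \'etale sheaves
\begin{gather*}
0\to B^i\to Z^i\to\Omega^i\to0,\qquad0\to Z^i\to\Omega^i\to B^{i+1}\to0,\\
0\to\Omega^i_{\log}\to Z^i\to\Omega^i\to0.
\end{gather*}
By induction on $i$, the groups $H^j$ of $B^i$, $Z^i$ and $\Omega^i_{\log}$ are negligible for $i+j<d$.

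Let $K'$ be a finite extension of $W[1/p]$ containing $\zeta_p$. Let $\Psi^q$ be the restriction to $\bA_\F$ of the $q$-th direct image of $\F_p$ under $\sA_{K'}\hookrightarrow\bA_{\cO_{K'}}$. We use the theorem of Bloch and Kato \cite{BK}, in the form with a horizontal divisor \cite[Theorem 3.3]{Sat}. It gives a finite filtration of $\Psi^q$ whose graded pieces are among
\[
\Omega^q_{\log},\quad\Omega^{q-1}_{\log},\quad\Omega^{q-1}/B^{q-1},\quad\Omega^{q-1}/Z^{q-1},\quad\Omega^{q-2}/Z^{q-2}.
\]
The filtration and these identifications are defined by symbols, so they commute with pull-backs. Hence $H^j(\bA_\F,\Psi^q)$ is negligible for $j+q<d$. Now use the spectral sequence $H^j(\bA_\F,\Psi^q)\Rightarrow H^{j+q}(\sA_{K'},\F_p)$, in which $\Psi^0=\F_p$, and pass to the limit over $K'$. We find that $H^i(\sA_{\overline K},\F_p)$ is negligible for $i<d$, and that
\begin{equation}\label{eq:edge}
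H^d(\bA_\F,\F_p)\longrightarrow H^d(\sA_{\overline K},\F_p)
\end{equation}
has negligible kernel. By Lemma \ref{lem:t}, $H^{i+ns}(\sA_{\overline K},\F)[1/t]=H^i(Y,V/\varpi)$. This proves the first assertion.

The group $\GL_s(\fo/p)$ acts through $N\circ\det$ on the stalks of $R^{ns}f_*\F_p$ in characteristic $p$, just as it does on $\bigotimes\Sym^sH_\sigma$. So $t=1$ on $\cU/p$. By \eqref{eq:edge}, an element of our kernel therefore vanishes in $H^d(\bA_\F,\F_p)\otimes\F$, and hence in $H^d(\bA_\F,\cO)$. It is thus orthogonal to all cusp forms over $\F$. These have codimension at most $\mathsf c$ in $H^0(X_\F,\uo^k)$, and $\cU\otimes\F$ embeds in the dual of the latter space.
\end{proof}

\subsection{All weights $k\ge3$}

We change the weight by the method of Hida and Ash--Stevens \cite{AS}, keeping track of the specialization map.

\begin{prop}\label{prop:all}
Let $k\ge3$.
\begin{enumerate}[\rm(1)]
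\item $H^i(Y,L)^\ord=0$ for $i<n$, the module $H^n(Y,L)^\ord$ is torsion-free, and $H^{n+1}_c(Y,L)^\ord=0$. The same holds for $V$.
\item Every element of $\cU^\vee$ which kills all $u_P$ lies in $a(H^n(Y,L))$.
\end{enumerate}
\end{prop}

\begin{proof}
For an $\fo/p$-module $H$, let $Q(H)$ be the $\F$-space generated by symbols $[v]$, $v\in H$, subject to $[\beta v]=N(\beta)^s[v]$ for all $\beta\in\fo/p$. Since $s\ge1$, this functor depends only on $k$ modulo $p-1$. Choose $k_0\equiv k$ with $3\le k_0\le p+1$.

Put $Q=Q((\fo/p)^2)$. The rule $[v]\mapsto\bigotimes v_\sigma^{\otimes s}$ defines $M_2(\fo_p)$-linear maps from $Q$ to $L/\varpi$ and to $V/\varpi$. On all three modules $\diag(1,p)$ acts as an idempotent of rank one, and the maps are bijective on its images. So the whole double coset of $\diag(1,p)$ kills their kernels and cokernels. Hence
\begin{equation}\label{eq:control}
H^i(Y,L/\varpi)^\ord\simeq H^i(Y,Q)^\ord\simeq H^i(Y,V/\varpi)^\ord.
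\end{equation}
By Proposition \ref{prop:small} for $k_0$, these groups vanish for $i<n$. Together with Poincar\'e duality, this gives (1).

Let $\mathcal H$ be the first direct image of $\F_p$ under $A\to Y$. It is a constructible sheaf of $\fo/p$-modules on $Y_W$. Fix a basis $\beta_1,\dots,\beta_n$ of $\fo$. Sending $[v]$ to the external product of $s$ copies of $\beta_1v\cup\dots\cup\beta_nv$ defines a map
\[
Q(\mathcal H)\longrightarrow R^{ns}f_*\F.
\]
It is an isomorphism on $Y_\F$: both stalks are the same line at an ordinary point, and both vanish elsewhere. On the generic fibre it induces, up to a unit, the map $Q\to V/\varpi$ above. Therefore \eqref{eq:control} identifies the map
\begin{equation}\label{eq:spmodp}
\cU\otimes\F\longrightarrow H^n(Y,V/\varpi)^\ord
\end{equation}
with $H^n_c(Y_\F,Q(\mathcal H))\to H^n(Y,Q)^\ord$. In particular it is the same map for $k$ and for $k_0$.

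By Lemma \ref{lem:ab}(1), (2) and \S\ref{ss:loc}, $a$ kills the non-ordinary part of $H^n(Y,L)$. So the image of $\cU$ in $H^n(Y,V)$ is ordinary modulo torsion. In weight $k_0$ there is no torsion, by Proposition \ref{prop:small}. By the same proposition, the kernel of \eqref{eq:spmodp} has dimension at most $\mathsf c$ in weight $k_0$. Hence this holds in weight $k$ too.

Consider the map of free modules $\cU\otimes\cO\to H^n(Y,V)^\ord$. By Lemma \ref{lem:ab}(3) it kills the $u_P$, since classes with compact support have no constant terms. The $\mathsf c$ elements $u_P$ are linearly independent, as one sees by pairing with Eisenstein series. So the rank of this map does not drop modulo $\varpi$. Its image is therefore a direct summand, and the $u_P$ span its kernel over $K$. A functional killing the $u_P$ thus extends to $H^n(Y,V)$. By Poincar\'e duality it comes from $H^n_c(Y,L)$.
\end{proof}

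\subsection{Weight $2$}

In weight $2$ we use the bound on $p$ in place of \S\ref{s:vanishing}. The estimate for torsion below follows \cite{Min,LL}.

\begin{prop}\label{prop:two}
If $k=2$ and $p\ge n+2$, then $b(M_2(\cK,\cO))\subset a(H^n(Y,\cO))$.
\end{prop}

\begin{proof}
Let $\mathfrak S=W[[u]]$, with Frobenius $\phi(u)=u^p$ and ideal $(u-p)$. Let $R$ be the total complex of the prismatic cohomology complexes over $\mathfrak S$ of $X$ and of the closed strata of $D$, and put $\mathfrak N=H^n(R/p^m)$. We use the comparison theorems of \cite[Theorem 1.8]{BS}, which are functorial at the level of sheaves of algebras. All the strata have dimension at most $n$. By \cite[Corollary 15.5]{BS}, Frobenius therefore has a functorial inverse up to $(u-p)^n$. So $(u-p)^n$ kills the kernel of $\phi^*\mathfrak N\to\mathfrak N$.

Let $I$ be the annihilator of the $u$-power torsion of the finite $\mathfrak S$-module $\mathfrak N$. Since $\phi$ is flat, we get $(u-p)^nI\subset\phi(I)\mathfrak S$. If $I$ reduces to $(u^\alpha)$ modulo $p$, this gives $p\alpha\le\alpha+n$. So $\alpha=0$, and $\mathfrak N$ has no $u$-torsion.

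The unit sections give a map $H^n_c(Y_\F,\Z/p^m)\to\mathfrak N$. After the faithfully flat extension of $\mathfrak S[1/u]/p^m$ which occurs in the \'etale comparison, this map factors through specialization to $H^n_c(Y_{\overline K},\Z/p^m)$. By the de Rham comparison, the natural map from $H^n_c(Y_\F,\Z/p^m)$ to $H^n(X,\cO(-D)/p^m)$ factors through $\mathfrak N$. So a class whose specialization vanishes also vanishes in $\mathfrak N$, and then in coherent cohomology.

It follows that $b(\hh)$ modulo $p^m$ factors through the image of $\cU$ in $H^n_c(Y_{\overline K},\Z_p)/p^m$. It extends to the whole of this group, since $\cO/p^m$ is an injective $\Z/p^m$-module. The sets of such extensions are cosets of $\cO$-modules of finite length, so their inverse limit is non-empty. Thus $b(\hh)$ extends to $H^n_c(Y_{\overline K},\Z_p)$, and we conclude by Poincar\'e duality.
\end{proof}

\subsection{The Galois action and the map $\ES$}\label{ss:Galois}

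Put
\[
H=\widetilde H^n(Y,L)_\fm,\qquad M=M_k(\cK,\cO)_\fm.
\]
The group $G_\Q$ acts on $H$ through the canonical model. Let $I_p\subset D_p$ be its inertia and decomposition groups at $p$. We normalize the action by a Tate twist, so that on an open subgroup $I'\subset I_p$ it is the action coming from $L\subset R^{ns}f_*\cO$. For $k=2$ we take $I'=I_p$.

The cuspidal part of $H\otimes\overline K$ is a finite sum $\bigoplus_\pi V(\pi)\otimes\pi_f^\cK$. Let $\rho_\pi$ be the representation of $G_F$ attached to $\pi$. Its residual semisimplification is $\bar\varphi\oplus\bar\psi\bar\chi^{k-1}$. Let $\widetilde F$ be the Galois closure of $F$. For a representation $\rho$ of $G_F$, write $\rho^\sigma$ for the corresponding representation of $G_{\sigma F}$. We use the following known results.

\begin{enumerate}[(G1)]
\item (Brylinski--Labesse, and Nekov\'a\v r \cite{Nek} for semisimplicity.) We have $V(\pi)\simeq\bigotimes_\sigma r_\pi^\sigma$ as representations of $G_{\widetilde F}$. Here $r_\pi$ is the twist of $\rho_\pi$ by fixed powers of $\chi$ and of $\det\rho_\pi$.
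\item (Nekov\'a\v r \cite[Appendix]{Nek}.) For almost all primes $l$ which split completely in $F$, a geometric Frobenius element $g_l$ acts on $H$ as a product of commuting partial Frobenius operators $\Phi_\sigma$, $\sigma\in\Sigma$. They commute with the Hecke operators prime to $l$. On the $\pi$-part, $\Phi_\sigma$ is killed by the characteristic polynomial of $r_\pi^\sigma(g_l)$. The $\Phi_\sigma$ preserve the lattice $H$, because they are induced by endomorphisms of $Y_{\F_l}$ covered by $l$-power isogenies.
\item (Wiles \cite{Wil}.) Since $\pi$ is ordinary, $\rho_\pi^\sigma$ has a line $\sL_\pi^\sigma$ stable under $D_p\cap G_{\sigma F}$, on which $I_p$ acts by $\chi^{k-1}$. The quotient is unramified, and Frobenius acts on it by the unit root of the Hecke polynomial. So the quotient reduces to $\bar\varphi^\sigma$.
\end{enumerate}

We regard $\sL^\sigma_\pi$ also as a line in $r_\pi^\sigma$. Let $V(\pi)^0$ be the kernel of $V(\pi)\to\bigotimes_\sigma(r_\pi^\sigma/\sL_\pi^\sigma)$.

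\begin{thm}\label{thm:ES}
Assume {\rm(c)}, and assume {\rm(b)} unless $F=\Q$. Then $a(H)=b(M)$. The resulting surjection
\[
\ES=b^{-1}a:H\longrightarrow M
\]
commutes with the Hecke operators and takes $[\omega_\bE]\in H\otimes K$ to $\bE$. If $k\ge3$, its kernel over $\overline K$ is $\bigoplus_\pi V(\pi)^0\otimes\pi_f^\cK$.
\end{thm}

\begin{proof}
Let $\hh\in M$. We first show that $b(\hh)\in a(H^n(Y,L))$. For $k=2$ this is Proposition \ref{prop:two}. Let $k\ge3$. The constant terms of $\hh$ are integral, so the restriction of $[\omega_\hh]$ to the boundary is integral by Proposition \ref{prop:boundary}(2). Since $H_c^{n+1}(Y,L)_\fm=0$, it is the restriction of some $x\in H$. By Lemma \ref{lem:ab}(3), $b(\hh)-a(x)$ kills every $u_P$, and Proposition \ref{prop:all}(2) applies. In both cases we may project to the $\fm$-part by \S\ref{ss:loc}. Thus $b(M)\subset a(H)$.

Take $\tau\in I'$ with $\chi(\tau)$ of infinite order. The image of $\spe$ is fixed by inertia, so $a(\tau x)=\chi(\tau)^{-d}a(x)$. The eigenvalues of $\tau$ on $H$ are as follows.
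\begin{itemize}
\item On $V(\pi)$ they are the $\chi(\tau)^{-(k-1)i}$ with $0\le i\le n$. The value $i=n$ occurs only on the line $V(\pi)/V(\pi)^0$.
\item On the invariant forms, which are spanned by Chern classes on the components, the eigenvalue is $\chi(\tau)^{-n/2}$.
\item On $H^n/H^n_\pa$ it is $\chi(\tau)^{-d}$, by Lemma \ref{lem:ab}(3).
\end{itemize}
So the multiplicity of $\chi(\tau)^{-d}$ is the rank of $M$, and the rank of $a(H)$ is at most that of $M$. Since $b(M)$ is a direct summand of $\cU^\vee$ contained in $a(H)$, we have $a(H)=b(M)$. The description of the kernel follows as well.

Finally, $\ES([\omega_\bE])$ is an Eisenstein series by equivariance. It has the same constant terms as $\bE$ by Lemma \ref{lem:ab}(3), so it equals $\bE$.
\end{proof}

\section{Congruences between $L$-values}\label{s:L}

We now prove the main theorem, granting Theorem \ref{thm:class} below.

\subsection{Canonical periods}\label{ss:period}

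By \S\ref{ss:ESH}, the classes in $\widetilde H^n_\pa(Y(\fn),L)[\epsilon]$ having all the Hecke eigenvalues of $\ff$ form a free $\cO$-module of rank one. As in \cite{Vat,Hir1}, a \emph{canonical period} is a number $\Omega^\epsilon_\ff\in\C^\times$ such that $[\omega_\ff]^\epsilon/\Omega^\epsilon_\ff$ generates this module. It is unique up to $\cO^\times$.

\subsection{Congruences between critical values}

\begin{thm}\label{thm:L}
Assume {\rm(a)}, {\rm(b)} and {\rm(c)}. There is a canonical period $\Omega_\ff^\epsilon$ such that, for all $(j,\eta)$ as in Theorem \ref{main},
\[
\Lambda(j,\bE,\eta)\in\cO[\eta],\qquad\Lambda(j,\ff,\eta)/\Omega_\ff^\epsilon-\Lambda(j,\bE,\eta)\in\varpi^r\cO[\eta].
\]
\end{thm}

\begin{proof}
Take $\Omega_\ff^\epsilon$ from Theorem \ref{thm:class}. Let $\hh$ be either $\bE$ or $\varpi^{-r}(\ff/\Omega_\ff^\epsilon-\bE)$. By that theorem, $[\omega_\hh]^\epsilon$ is integral. We must show that $\Lambda(j,\hh,\eta)\in\cO[\eta]$. Note that $\eta_\infty\sgn^{j-1}=\epsilon$.

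In case (ii), the constant term of $\hh$ vanishes on $C_\eta$. The class $[\omega_\hh]^\epsilon_\rel$ is a combination of eigenclasses belonging to $\fm$. So it is integral by Corollary \ref{cor:rel}, and we apply Proposition \ref{prop:Mellin}.

In case (i), choose distinct primes $\fq_1,\fq_2\nmid p\fn\fm_\eta$ such that
\[
u_1=1-\eta\varphi(\fq_1)N(\fq_1)^{-j},\qquad u_2=1-\eta\psi(\fq_2)N(\fq_2)^{k-j}
\]
are units of $\cO[\eta]$, and add them to $\mathcal S$. Let $R_i$ be right translation by $\diag(\varpi_{\fq_i}^{-1},1)$, so that $C(\fa,R_i\hh)=N(\fq_i)C(\fa\fq_i^{-1},\hh)$. Put
\[
\hh'=\bigl(1-\varphi(\fq_1)N(\fq_1)^{-1}R_1\bigr)\bigl(1-\psi(\fq_2)N(\fq_2)^{k-1}R_2\bigr)\hh.
\]
This form has level $\fn\fq_1\fq_2$, and $[\omega_{\hh'}]^\epsilon$ is integral. By Lemma \ref{lem:const}, the first factor kills the constant term on the type of $1$, and the second kills it on the type of $w_0u_c$. The argument of case (ii) therefore applies to $\hh'$. It shows that $\Lambda(j,\hh',\eta)=u_1u_2\Lambda(j,\hh,\eta)$ lies in $\cO[\eta]$.
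\end{proof}

\section{Congruences between cohomology classes}\label{s:class}

It remains to split the map $\ES$. We assume (a), (b) and (c) in this section.

\subsection{A multiplicity one theorem}

Let $\mathfrak M$ be the maximal ideal attached to $\ff$ in the algebra of all the Hecke operators of level $\fn$.

\begin{thm}\label{thm:class}
There is a Hecke-equivariant $\cO$-linear map
\[
\delta:M_k(\fn,\cO)_\fm\longrightarrow\widetilde H^n(Y(\fn),L)_\fm[\epsilon]
\]
with the following properties.
\begin{enumerate}[\rm(1)]
\item $\delta(\bE)=[\omega_\bE]$, and this class is not divisible by $\varpi$.
\item $\delta(\ff)=[\omega_\ff]^\epsilon/\Omega_\ff^\epsilon$ for a canonical period $\Omega_\ff^\epsilon$. In particular,
\[
[\omega_\ff]^\epsilon/\Omega_\ff^\epsilon\equiv[\omega_\bE]\pmod{\varpi^r\widetilde H^n(Y(\fn),L)}.
\]
\item $\delta$ maps $S_k(\fn,\cO)_{\mathfrak M}$ isomorphically onto the module of cuspidal classes in $\widetilde H^n_\pa(Y(\fn),L)_{\mathfrak M}[\epsilon]$.
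\end{enumerate}
\end{thm}

\subsection{An integral projector}

Below, $\pi$ runs over the finitely many cuspidal representations occurring in $H$.

\begin{lem}\label{lem:g}
There is $g\in G_{\widetilde F}$ which preserves every line $\sL_\pi^\sigma$ and has the following properties. Let $\alpha_{\pi,\sigma}$ and $\beta_{\pi,\sigma}$ be its eigenvalues on $\sL_\pi^\sigma\subset r_\pi^\sigma$ and on $r_\pi^\sigma/\sL_\pi^\sigma$.
\begin{enumerate}[\rm(1)]
\item The reduction $\bar\beta_\sigma$ of $\beta_{\pi,\sigma}$ is independent of $\pi$, and $\alpha_{\pi,\sigma}$ reduces to $-\bar\beta_\sigma$.
\item $\prod_{\sigma\in J}\alpha_{\pi,\sigma}/\beta_{\pi,\sigma}\ne1$ for all $\pi$ and all non-empty $J\subset\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=\bar\psi\bar\chi^{k-1}/\bar\varphi$. This character is totally odd. So the compositum $F'$ of the fields cut out by the $\theta^\sigma$ is a CM field, Galois over $\Q$. Through the induced representations, $G_\Q$ acts on the disjoint union of the projective lines $\mathbb P(r_\pi^\sigma)$. Let $\mathcal G$ be its image, and let $\mathcal P$ be the image of $G_{F'}$. Then $\mathcal P$ is a normal pro-$p$ subgroup of finite index, and a complex conjugation $c$ is central in $\mathcal G/\mathcal P$.

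If $p-1\nmid k-1$, take $\tau\in I_p$ such that $\bar\chi(\tau)$ generates $\F_p^\times$. Otherwise take a lift of Frobenius $\tau\in D_p$. By (b), for each $\sigma$ the closed group generated by $\tau$ contains an element $\tau_\sigma\in G_{\sigma F}$ with $\theta^\sigma(\tau_\sigma)\ne1$. This remains true when $\tau$ is replaced by its prime-to-$p$ component, and we make this replacement.

Now the image of $\tau$ in $\mathcal G$ has finite order prime to $p$, and it acts by conjugation on the $\mathcal P$-torsor $c\mathcal P$. By the Schur--Zassenhaus theorem it has a fixed point. So there is $c'\in cG_{F'}$ which commutes with $\tau$ in $\mathcal G$.

The commutator of $r_\pi^\sigma(c')$ and $r_\pi^\sigma(\tau_\sigma)$ is a scalar of determinant $1$. Its eigenvalues reduce to $1$, because $r_\pi$ is residually reducible. Hence it is trivial. Since $r_\pi^\sigma(\tau_\sigma)$ has distinct eigenvalues, $c'$ preserves its eigenline $\sL_\pi^\sigma$.

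The group generated by $c'$ and $\tau_\sigma$ acts on $\rho_\pi^\sigma/\sL_\pi^\sigma$ by a character. This character reduces to one of the two residual characters of $\rho_\pi^\sigma$. Its value at $\tau_\sigma$ and (G3) show that it reduces to $\bar\varphi^\sigma$. As $\theta^\sigma(c')=-1$, the element $c'$ satisfies (1).

Finally put $g=c'\iota$, with $\iota\in I_p$ close to $1$. This preserves (1), and it multiplies each ratio $\alpha_{\pi,\sigma}/\beta_{\pi,\sigma}$ by $\chi(\iota)^{k-1}$. Condition (2) excludes only finitely many values of $\chi(\iota)$.
\end{proof}

\begin{prop}\label{prop:e}
There is an idempotent $e\in\End_\cO(H)$ which commutes with all Hecke operators, kills $\ker\ES$, and satisfies $\ES\circ e=\ES$ on the cuspidal part.
\end{prop}

\begin{proof}
Suppose that $k=2$. Take $\tau\in I_p$ such that $\bar\chi(\tau)$ generates $\F_p^\times$. The eigenvalues $\chi(\tau)^{-i}$, $0\le i\le n$, listed in the proof of Theorem \ref{thm:ES} are distinct modulo $p$. So we may take for $e$ the projector for $\chi(\tau)^{-n}$.

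Suppose that $k\ge3$, and take $g$ as in Lemma \ref{lem:g}. By (G1) and property (2), $\prod_\sigma\beta_{\pi,\sigma}$ is a simple eigenvalue of $g$ on $V(\pi)$. Let $e_\pi$ be its spectral projector. The kernel of $e_\pi$ is $V(\pi)^0$. By Theorem \ref{thm:ES}, it suffices to find an integral Hecke-equivariant idempotent which induces every $e_\pi$.

By the Chebotarev theorem, $g$ is a limit of geometric Frobenius elements $g_l$, in a Galois group through which all our representations factor. Here $l\to\infty$ through primes which split completely in $F$. Let $\alpha'_{\pi,\sigma}$ and $\beta'_{\pi,\sigma}$ be the eigenvalues of $r_\pi^\sigma(g_l)$ close to $\alpha_{\pi,\sigma}$ and $\beta_{\pi,\sigma}$. For $g_l$ near $g$ they satisfy (1) and (2).

Let $e_{l,\sigma}\in\cO[\Phi_\sigma]\subset\End_\cO(H)$ be the idempotent belonging to the residual eigenvalue $\bar\beta_\sigma$, and put $e_l=\prod_\sigma e_{l,\sigma}$. By (G2), the $\pi$-part is a direct sum of joint eigenspaces of the $\Phi_\sigma$, indexed by the subsets $J\subset\Sigma$. On the one indexed by $J$, we have $\Phi_\sigma=\alpha'_{\pi,\sigma}$ for $\sigma\in J$ and $\Phi_\sigma=\beta'_{\pi,\sigma}$ otherwise. By (1), $e_l$ is the projector onto the summand $J=\emptyset$. By (2), this is the only summand on which $g_l=\prod\Phi_\sigma$ acts by $\prod\beta'_{\pi,\sigma}$. So on the $\pi$-part, $e_l$ is the spectral projector of $g_l$ for that eigenvalue. It therefore tends to $e_\pi$.

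All the $e_l$ are defined over the ring of integers of one finite extension of $\Q_p$. By compactness, a subsequence converges to an idempotent $e\in\End_\cO(H)$. Any given Hecke operator commutes with $e_l$ for large $l$, and hence with $e$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

By Theorem \ref{thm:ES} and Proposition \ref{prop:e}, the rule $\delta_0(\ES(x))=ex$ defines a Hecke-equivariant map $\delta_0:M\to H$. The composite $\ES\circ\delta_0$ is the identity on cusp forms.

The $K_1(\fn)$-invariants of $H$ are $\widetilde H^n(Y(\fn),L)_\fm$. For $k=2$ this holds because the index of $\cK$ is prime to $p$. For $k\ge3$ it follows from Proposition \ref{prop:all}(1) and the Hochschild--Serre spectral sequence. So we may define $\delta(\hh)=\delta_0(\hh)^\epsilon$ for $\hh\in M_k(\fn,\cO)_\fm$.

Since $\ES(\delta_0(\ff))=\ff$, the class $\delta_0(\ff)$ is not divisible by $\varpi$. By (a), the same is true of $\delta_0(\bE)=e[\omega_\bE]$. The classes of level $\fn$ with all the eigenvalues of $\bE$ form a line, on which the idempotent $e$ acts by $0$ or $1$. It must act by $1$. So $\delta_0(\bE)=[\omega_\bE]$, and this class has sign $\epsilon$ by Lemma \ref{lem:const}. This proves (1).

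For a cusp form $\hh$, a representative of $\delta(\hh)$ has torsion restriction to the boundary. This restriction is zero by Proposition \ref{prop:boundary}(2), so $\delta(\hh)\in\widetilde H^n_\pa(Y(\fn),L)$. By (a), $\delta(\ff)\equiv\delta(\bE)$ modulo $\varpi^r$. So $\delta(\ff)$ is not divisible by $\varpi$, and it generates the module of \S\ref{ss:period}. This proves (2).

The map in (3) goes between free $\cO$-modules of the same rank. If its reduction had a non-zero kernel, that kernel would contain a non-zero form killed by $\mathfrak M$. By looking at Fourier coefficients, such a form is a multiple of $\ff$ modulo $\varpi$. This contradicts (2). \qed

\section{Necessity of the condition at $p$}\label{s:counter}

In this section $F=\Q$ and $k=p\ge5$. When (b) fails, a cusp form can be congruent to Eisenstein eigenforms of both types $(\varphi,\psi)$ and $(\psi,\varphi)$. We construct one for which the two resulting sets of congruences are incompatible.

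\begin{lem}\label{lem:lift}
Let $\theta:G_\Q\to\F_p^\times$ be an odd character trivial on $D_p$, for instance the character of an imaginary quadratic field in which $p$ splits. There is an ordinary newform of weight $p$ and level prime to $p$, whose Galois representation $\rho$ has residual semisimplification $\theta\oplus1$ and has the following property. If a stable lattice $T$ has split reduction, then the reduction of $\sL\cap T$ is $G_\Q$-stable, where $\sL$ is the line of {\rm(G3)}.
\end{lem}

\begin{proof}
The group $H^1(G_\Q,\theta)$ is infinite and $H^1(D_p,\theta)$ is finite. So there is a non-split $\bar\rho=\left(\begin{smallmatrix}\theta&*\\0&1\end{smallmatrix}\right)$ which is trivial on $D_p$. Its restriction to $D_p$ has the crystalline lift $\rho_p=\diag(1,\chi^{p-1})$.

We apply the lifting theorem of Fakhruddin, Khare and Patrikis \cite[Theorem E]{FKP}. Its hypotheses are checked in \cite[\S7]{FKP} for odd non-split $\bar\rho$ with $\theta\ne\bar\chi^{-1}$. It gives an irreducible geometric lift $\rho$ of $\bar\rho$, whose restriction to $D_p$ is crystalline with the Hodge--Tate weights of $\rho_p$. After conjugation by a matrix with trivial reduction, this restriction is congruent to $\rho_p$ modulo any prescribed power of $p$; we take $p^2$. By Pan's theorem \cite{Pan} on odd, residually reducible representations, $\rho$ comes from a newform of weight $p$ and level prime to $p$. The newform is ordinary, since otherwise $\bar\rho|_{D_p}$ would be irreducible \cite[Theorem 2.6]{Edi}.

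Take $\iota\in I_p$ with $\chi(\iota)=1+p$. Then $\sL$ is the image of $(\rho(\iota)-1)/p$. By the congruence with $\rho_p$, its reduction is the second coordinate line, which is not the stable line of $\bar\rho$.

Choose an integral basis $v_1,v_2$ of eigenvectors of complex conjugation, with $v_1$ lifting the stable line. Then $\sL$ is spanned by $v_2+xv_1$ for some $x\in\cO$. Since $\bar\rho$ is non-split, every stable lattice is homothetic to $\langle v_1,\varpi^iv_2\rangle$ for some $i\ge0$, and split reduction forces $i\ge1$. In that case $\sL$ reduces to the line of $\varpi^iv_2$, which is one of the two stable lines.
\end{proof}

\begin{thm}\label{thm:counter}
For $F=\Q$ and $k=p$, there exist $K$, $\fn$, $\ff$ and $\bE$ satisfying {\rm(a)} with $r=1$, such that no $\Omega\in\C^\times$ in place of $\Omega^\epsilon_\ff$ makes the conclusion of Theorem \ref{main} true for all $(j,\eta)$ satisfying {\rm(i)}.
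\end{thm}

\begin{proof}
Take $\rho$ from Lemma \ref{lem:lift}. Let $\varphi$ be a quadratic character which is unramified at $p$, and ramified at a prime $l$ where $\theta$ is unramified. Let $\psi$ be the product of $\varphi$ and the Teichm\"uller lift of $\theta$. Consider the newform of $\rho\otimes\varphi$ and the Eisenstein series of types $(\varphi,\psi)$ and $(\psi,\varphi)$. Delete from all three the Fourier coefficients whose index has a common factor with one of their levels. We obtain normalized eigenforms $\ff$, $\bE$, $\bE'$ of a common level $\fn=(N_0)$ prime to $p$, with
\[
\ff\equiv\bE\equiv\bE'\pmod\varpi.
\]
The signs $\epsilon,\epsilon'$ of $\bE,\bE'$ are opposite. Since $\varphi$ and $\psi$ are ramified at $l$, Lemma \ref{lem:const} shows that $\bE$ and $\bE'$ vanish at the cusps of types $1$ and $w_0$. For the same reason, (i) holds for all $\eta$ of conductor prime to $N_0$.

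Suppose that the conclusion holds for $(\ff,\bE)$ with some $\Omega$. Let $\hh$ be $\bE$ or $(\ff/\Omega-\bE)/\varpi$. We show that $[\omega_\hh]^\epsilon$ is integral, by an argument of Stevens \cite{Ste}. For cusps $\alpha,\beta$ of the two types above, let $\{\alpha,\beta\}\in L_\C$ be the modular symbol of $[\omega_\hh]^\epsilon_\rel$. The case $\eta=1$ shows that $\{0,\infty\}\in L$.

Let $q$ be a prime with $q\equiv1\pmod{N_0}$ and $q\equiv2\pmod p$. Pairing $\{m/q,\infty\}$ with the polynomial $(qz-m)^{j-1}$ gives a function of $m\in(\Z/q)^\times$. Its Fourier coefficients at characters of the wrong parity vanish. At a non-trivial $\eta$ of the right parity, the coefficient is a unit times $\Lambda(j,\hh,\eta)$. At the trivial character, if it has the right parity, an eigenform $\mathbf g$ contributes
\[
\pm\bigl(C(q,\mathbf g)-q^{j-1}-q^{k-1-j}\bigr)\Lambda(j,\mathbf g,1).
\]
As $\ff\equiv\bE$, this coefficient is integral for $\hh$ as well. Since $p\nmid q(q-1)$, we conclude that $\{m/q,\infty\}\in L$, and so $\{0,m/q\}\in L$.

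The class $[\omega_\hh]^\epsilon$ is represented by the cocycle $\gamma\mapsto\{0,\gamma0\}$ on $\Gamma_1(N_0)$. If $p\nmid\gamma_{12}$, then by Dirichlet's theorem we can multiply $\gamma$ on the left by an element fixing $0$ so that $\gamma_{22}$ becomes a prime $q$ as above. Hence the cocycle is integral at $\gamma$. Such $\gamma$ generate $\Gamma_1(N_0)$, so the class is integral.

Thus $[\omega_\bE]$ and $x=[\omega_\ff]^\epsilon/\Omega$ are integral and congruent modulo $\varpi$. The line of $[\omega_\bE]$ is $G_\Q$-stable, being a Hecke eigenspace, and $\ES([\omega_\bE])=\bE$ by Theorem \ref{thm:ES}. So the reduction of $x$ spans a stable line on which $\ES$ is non-zero.

If the conclusion also held for $(\ff,\bE')$, we would get a class $x'$ of the opposite sign with the same properties. Then $x,x'$ would be a basis of the lattice $T\subset\widetilde H^1(Y(\fn),L)$ cut out by $\ff$, which is a stable lattice in a twist of $\rho$. The reduction of $T$ would be split, with $\ES$ non-zero on both stable lines. But $\ES$ kills $\sL\cap T$ by Theorem \ref{thm:ES}. This contradicts Lemma \ref{lem:lift}. So one of the pairs $(\ff,\bE)$ and $(\ff,\bE')$ is the required example.
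\end{proof}

\end{document}
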